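\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hc}{\mathrm{H}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\title[Monogenic extensions without resolutions]{The cohomology ring of noncommutative
monogenic extensions without resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
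We give a short proof of the theorem of Farinati, Guccione and Guccione that describes the
Hochschild cohomology ring of a noncommutative monogenic extension. The small complex and both
comparison maps are obtained by solving one triangular system in the Hochschild complex. The
cohomology rings of the rank one Hopf algebras follow.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $G$ be a finite group whose order is invertible in a field $k$, let $\chi$ be a character of
$G$, and let $g_1$ be a central element such that $\chi(g_1)$ has order $n\ge 2$. For $\xi\in k$,
adjoin to $k[G]$ an element $x$ with
\[
xg=\chi(g)gx\quad(g\in G)\qquad\text{and}\qquad x^n=\xi(g_1^n-1).
\]
One obtains the algebras underlying the rank one Hopf algebras of \cite{K-R}. Burciu and
Witherspoon \cite{B-W} studied their Hochschild cohomology ring for $\xi=0$ and asked for the
remaining cases. Farinati, Guccione and Guccione \cite{F-G-G} deduced the answer from a general
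theorem, whose setting is as follows.

\smallskip

From now on $k$ is any commutative ring, $K$ is a $k$-algebra and $\alpha$ is an algebra
endomorphism of $K$. We write $B=K[x,\alpha]$ for the Ore extension in which
$x\lambda=\alpha(\lambda)x$, and we fix $f=\sum_{i=0}^n\lambda_ix^{n-i}\in B$, with $n\ge 2$,
$\lambda_0=1$ and
\[
\alpha(\lambda_i)=\lambda_i,\qquad \lambda_i\lambda=\alpha^i(\lambda)\lambda_i\quad
\text{for all }\lambda\in K.
\]
The algebra $A=B/\cl{f}$ is a \emph{monogenic extension} of $K$. The main theorem of \cite{F-G-G}
(Theorems~3.1 and~3.2 there) provides a small complex computing the relative Hochschild cohomology
$\Hc_K^*(A,M)$ of every $A$-bimodule $M$, explicit homotopy equivalences with the normalized
Hochschild complex, and a formula on cochains for the cup product of $\HH_K^*(A)=\Hc_K^*(A,A)$.
Its proof, modelled on the commutative case \cite{B}, constructs a relative projective resolution,
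verifies a contracting homotopy, applies the comparison theorem, and then finds closed forms for
two recursively defined chain maps.

\smallskip

Our purpose is to prove this theorem, under the same hypotheses, with none of these four steps. Let
$c(a,b)$ be the quotient of the product of two polynomials of degree less than $n$ on division by
$f$. We show that each Hochschild cochain of degree at least $2$ can be written uniquely as
\[
\delta u+c\smile v+w,
\]
where $u$ and $w$ vanish when their first argument is $x$. This amounts to solving $n-1$ triangular
equations. The terms $\delta u+w$ form a contractible complex, and $v$ has degree two less, so the
procedure can be repeated. The small complex is what remains, and the comparison maps are the
inclusion and the projection. The resolution of \cite{F-G-G} becomes a corollary.

\smallskip

The ingredients have precedents. Up to sign, $c$ is the classical cocycle of the square-zero
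extension $B/\cl{f}^2\to A$, analogous to the carry cocycle of a cyclic group. The ring
$\HH^*(k[x]/\cl{f})$ was determined by Holm \cite{H}. Over a field, Su\'arez-\'Alvarez \cite{S}
computed it with a change-of-rings spectral sequence whose differential is multiplication by the
class of that extension. Fr{\o}nsdal \cite[Section~5]{F} computed the cohomology groups of
$\mathbb{C}[x]/\cl{x^n}$ by reading the coboundary formula as a recursion. Cancelling
$(x^{\ell+1},\dots)$ against $(x,x^{\ell},\dots)$ is the first step of the matchings used in
algebraic Morse theory \cite{Sk,J-W}. What we add is the observation that this first step, with
$c\smile v$ as complement, already gives the whole theorem in the twisted, relative setting. All the
formulas in Theorems~\ref{main} and~\ref{cup} are due to \cite{F-G-G}. Once the comparison maps are
available, we read off the product and the applications essentially as is done there. We do not
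discuss the Gerstenhaber bracket.

\smallskip

Section~1 introduces the cochains that we need, and Section~2 establishes the decomposition. The
main theorem is proved in Section~3. Sections~4 and~5 specialize it to extensions of group algebras
and to rank one Hopf algebras. No outside result is used in the proof of the main theorem.

\section{Preliminaries}
Tensor products are taken over $K$, and $k$ acts centrally on all bimodules.

\smallskip

The subalgebra $R$ of $B$ generated by $x$ and the $\lambda_i$ is commutative. The endomorphism
$\theta$ of $B$ given by $\theta(\lambda x^i)=\alpha^n(\lambda)x^i$ is the identity on $R$, and
$fP=\theta(P)f$ for all $P\in B$. Hence $\cl{f}=Bf$, and $\theta$ descends to $A$. As $f$ is monic,
each $P\in B$ is uniquely the sum of a multiple $\ov{P}f$ and a polynomial of degree less than $n$.
If $P\in R$, then $\ov{P}\in R$. We will use the elements
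\[
f_\ell=\sum_{i=\ell+1}^n\lambda_{n-i}x^{i-\ell-1}\in R\qquad(0\le\ell<n),
\]
which satisfy
\begin{equation}\label{horner}
f_{n-1}=1\qquad\text{and}\qquad f_{\ell-1}=f_\ell x+\lambda_{n-\ell}\quad(1\le \ell<n).
\end{equation}

For an $A$-bimodule $M$, put
\[
M^{\alpha^r}=\{\m\in M:\m\lambda=\alpha^r(\lambda)\m\text{ for all }\lambda\in K\}.
\]
We say that its elements have \emph{weight} $r$. Weights add under multiplication, and $x$ and
$\lambda_i$ have weights $1$ and $i$ in $A$. Let $M'$ be $M$ with the left action twisted by
$\theta$. Then $R$ acts in the same way on $M$ and $M'$, and
\[
(M')^{\alpha^r}=M^{\alpha^{r+n}}.
\]

Put $\ov{A}=A/K$. By definition, $\Hc_K^*(A,M)$ is the cohomology of the complex
$C^p(M)=\Hom_{K^e}(\ov{A}^{\ot p},M)$, in which $C^0(M)=M^{\alpha^0}$ and
\begin{align*}
\delta g(a_1,\dots,a_{p+1})={}&a_1g(a_2,\dots,a_{p+1})
+\sum_{i=1}^p(-1)^ig(a_1,\dots,a_ia_{i+1},\dots,a_{p+1})\\
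&+(-1)^{p+1}g(a_1,\dots,a_p)a_{p+1}.
\end{align*}
A \emph{word} of length $p$ is a tuple $\y=(x^{i_1},\dots,x^{i_p})$ with $1\le i_j<n$. We put
$|\y|=i_1+\dots+i_p$. The words form a left $K$-basis of $\ov{A}^{\ot p}$, and
$\y\lambda=\alpha^{|\y|}(\lambda)\y$. Therefore:
\begin{equation}\label{table}
\begin{gathered}
\text{to give a $p$-cochain $g$ is to choose, for each word $\y$ of length $p$,}\\
\text{an arbitrary element $g(\y)$ of weight $|\y|$.}
\end{gathered}
\end{equation}

Let $\wh{a}\in B$ be the representative of $a\in A$ of degree less than $n$, and define $c(a,b)$ by
\[
\wh{a}\,\wh{b}=c(a,b)f+\wh{ab}.
\]
Thus $c(x^i,x^j)=\ov{x^{i+j}}$ for $1\le i,j<n$, and in particular
\begin{equation}\label{carry}
c(x,x^\ell)=c(x^\ell,x)=\begin{cases}0&\text{if }1\le\ell<n-1,\\ 1&\text{if }\ell=n-1.\end{cases}
\end{equation}

\begin{lem}\label{lemc}
The formula
\[
(c\smile v)(a_1,\dots,a_{p+2})=c(a_1,a_2)\,v(a_3,\dots,a_{p+2}),
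\]
with the product taken in $M$, defines an injective map $C^p(M')\to C^{p+2}(M)$ that commutes with
$\delta$.
\end{lem}

\begin{proof}
Comparing the quotients of $(\wh{a}\,\wh{b})\,\wh{e}$ and $\wh{a}\,(\wh{b}\,\wh{e})$ by $f$ gives
\begin{equation}\label{cocycle}
a\,c(b,e)-c(ab,e)+c(a,be)=c(a,b)\,\theta(e).
\end{equation}
Clearly $c$ vanishes when an argument lies in $K$. Taking $a$, $b$ or $e$ in $K$ in
\eqref{cocycle}, we see that $c$ is left $K$-linear and $K$-balanced, and that
$c(a,b\lambda)=c(a,b)\theta(\lambda)$. So $c\smile v$ is a cochain. By \eqref{cocycle}, the first
three terms of $\delta(c\smile v)$ add up to the first term of $c\smile\delta v$, and the other terms
coincide. Finally, $(c\smile v)(x,x^{n-1},\y)=v(\y)$, which gives injectivity.
\end{proof}

For $\m\in M^\alpha$, let $D_\m\in C^1(M)$ be given by
\begin{equation}\label{der}
D_\m(x^i)=\sum_{\ell=0}^{i-1}x^\ell\m x^{i-\ell-1}\qquad(1\le i<n).
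\end{equation}

\begin{lem}\label{lemD}
If $\m\in M^{\alpha^0}$, then $\delta\m=D_{x\m-\m x}$. If $\m\in M^\alpha$, then
$\delta D_\m=c\smile\sum_{\ell=0}^{n-1}f_\ell\m x^\ell$.
\end{lem}

\begin{proof}
For the first equality, the sum \eqref{der} telescopes to $x^i\m-\m x^i$. For the second, use
\eqref{der} for all $i\ge0$ to define a left $K$-linear map $D\colon B\to M$. It is a derivation,
because $D(x^{i+j})=D(x^i)x^j+x^iD(x^j)$ and $D(x^i)$ has weight $i$. Since $f$ acts as zero on $M$,
\[
\delta D_\m(a,b)=D(\wh{a}\,\wh{b}-\wh{ab})=D\bigl(c(a,b)f\bigr)=c(a,b)D(f),
\]
and $D(f)=\sum_\ell f_\ell\m x^\ell$.
\end{proof}

\section{The decomposition}
For $p\ge1$, let $U^p(M)\subseteq C^p(M)$ consist of the cochains that vanish whenever their first
argument is $x$. Put $U^0(M)=0$.

\begin{prop}\label{split}
Let $p\ge2$. Each $g\in C^p(M)$ has a unique expression
\[
g=\delta u+c\smile v+w
\]
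with $u\in U^{p-1}(M)$, $v\in C^{p-2}(M')$ and $w\in U^p(M)$. The component $v$ is the cochain $Sg$
given on words by
\[
Sg(\y)=\sum_{\ell=1}^{n-1}f_\ell\,g(x,x^\ell,\y).
\]
\end{prop}

\begin{proof}
Write $u_\ell=u(x^\ell,\y)$, where $\y$ is a word of length $p-2$. For $u\in U^{p-1}(M)$, only the
first two terms of $\delta u(x,x^\ell,\y)$ can be nonzero. So, by \eqref{carry}, the cochain
$g-\delta u-c\smile v$ lies in $U^p(M)$ exactly when, for all $\y$,
\begin{align*}
g(x,x^\ell,\y)&=xu_\ell-u_{\ell+1}\qquad(1\le\ell<n-1),\\
g(x,x^{n-1},\y)&=xu_{n-1}-u_n+v(\y).
\end{align*}
Starting from $u_1=0$, the first equations determine $u_2,\dots,u_{n-1}$ in turn. Each $u_\ell$ has
weight $\ell+|\y|$, so these values define a unique $u\in U^{p-1}(M)$ by \eqref{table}. The last
equation then determines $v(\y)$. It has weight $n+|\y|$ in $M$, that is, weight $|\y|$ in $M'$, so
$v$ is a cochain too. This proves existence and uniqueness.

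Now multiply the $\ell$-th equation by $f_\ell$ and add. By \eqref{horner} and $u_0=u_1=0$,
\[
Sg(\y)=v(\y)-\sum_{\ell=0}^n\lambda_{n-\ell}u_\ell=v(\y)-u(f,\y)=v(\y),
\]
since $f=0$ in $A$.
\end{proof}

In particular $\delta$ is injective on each $U^p(M)$, and
\[
W^p(M)=\delta U^{p-1}(M)\oplus U^p(M)\quad(p\ge1),\qquad W^0(M)=0,
\]
is a subcomplex of $C^*(M)$. It is contractible, with contraction $\delta u+w\mapsto u$.

\section{Hochschild cohomology of monogenic extensions}

\begin{teo}[{\cite[Theorem~3.1]{F-G-G}}]\label{main}
For every $A$-bimodule $M$:
\begin{enumerate}
\item $\Hc_K^*(A,M)$ is the cohomology of the complex
\[
C_S(A,M)\colon\quad M^{\alpha^0}\xrightarrow{d^1}M^{\alpha}\xrightarrow{d^2}M^{\alpha^n}
\xrightarrow{d^3}M^{\alpha^{n+1}}\xrightarrow{d^4}M^{\alpha^{2n}}\to\cdots,
\]
where $d^{2m+1}(\m)=x\m-\m x$ and
\[
d^{2m+2}(\m)=\sum_{\ell=0}^{n-1}f_\ell\m x^\ell
=\sum_{i=1}^n\sum_{\ell=0}^{i-1}\lambda_{n-i}x^\ell\m x^{i-\ell-1}.
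\]

\item The formulas
\begin{align*}
&\phi^{2m}(g)=\sum f_{\ell_1}\cdots f_{\ell_m}\,g(x,x^{\ell_1},\dots,x,x^{\ell_m}),\\
&\phi^{2m+1}(g)=\sum f_{\ell_1}\cdots f_{\ell_m}\,g(x,x^{\ell_1},\dots,x,x^{\ell_m},x),\\
&\psi^{2m}(\m)(x^{i_1},\dots,x^{i_{2m}})=\ov{x^{i_1+i_2}}\cdots\ov{x^{i_{2m-1}+i_{2m}}}\,\m,\\
&\psi^{2m+1}(\m)(x^{i_1},\dots,x^{i_{2m+1}})
=\ov{x^{i_1+i_2}}\cdots\ov{x^{i_{2m-1}+i_{2m}}}\,D_\m(x^{i_{2m+1}}),
\end{align*}
with sums over $1\le\ell_1,\dots,\ell_m<n$, define chain maps
\[
\phi\colon C^*(M)\to C_S(A,M)\quad\text{and}\quad\psi\colon C_S(A,M)\to C^*(M).
\]
They satisfy $\phi\psi=\id$, and $\psi\phi$ is homotopic to $\id$, naturally in $M$.
\end{enumerate}
\end{teo}

Expanding the $f_{\ell_j}$ gives the multi-index formula for $\phi$ found in \cite{F-G-G}.

\begin{proof}
We have $C_S^{p+2}(A,M)=C_S^p(A,M')$, with the same maps $d$. Since $R$ is commutative and acts in
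the same way on $M$ and $M'$, the formulas in (2) say that $\phi^0=\psi^0=\id$, $\phi^1(g)=g(x)$,
$\psi^1(\m)=D_\m$, and
\[
\phi_M^{p+2}(g)=\phi_{M'}^p(Sg),\qquad\psi_M^{p+2}(\m)=c\smile\psi_{M'}^p(\m).
\]
We argue by induction on the degree, for all $M$ at once.

The equality $\delta\psi=\psi d$ holds in degrees $0$ and $1$ by Lemma~\ref{lemD}, and passes from
$p$ to $p+2$ by Lemma~\ref{lemc}. The equality $\phi\psi=\id$ is clear in degrees $0$ and $1$, and
passes from $p$ to $p+2$ because $S(c\smile v)=v$. So $C_S(A,M)$ is a complex, $\psi$ identifies it
with a subcomplex of $C^*(M)$, and
\begin{equation}\label{sum}
C^*(M)=\psi\bigl(C_S(A,M)\bigr)\oplus\ker\phi_M
\end{equation}
as graded modules. For $p\le1$ we have $\ker\phi_M^p=W^p(M)$. For $p\ge2$,
Proposition~\ref{split} gives $\ker\phi_M^p=W^p(M)\oplus c\smile\ker\phi_{M'}^{p-2}$. Hence
\[
\ker\phi_M=W(M)\ \oplus\ c\smile W(M')\ \oplus\ c\smile\bigl(c\smile W(M'')\bigr)\ \oplus\cdots.
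\]
By Lemma~\ref{lemc}, every summand is a contractible subcomplex. Thus \eqref{sum} is a direct sum of
complexes, $\phi$ is a chain map, and $\id-\psi\phi$, being the projection onto a contractible
summand, is null-homotopic. All the decompositions and contractions used are natural in $M$.
\end{proof}

\subsection{Cup product}
Write $C_S(A)=C_S(A,A)$. The cup product of $g\in C^p(A)$ and $h\in C^q(A)$ is
\[
(g\smile h)(a_1,\dots,a_{p+q})=g(a_1,\dots,a_p)\,h(a_{p+1},\dots,a_{p+q}).
\]
By Theorem~\ref{main}, the operation $a\bullet b=\phi(\psi(a)\smile\psi(b))$ on $C_S(A)$ induces the
product of $\HH_K^*(A)$.

\begin{teo}[{\cite[Theorem~3.2]{F-G-G}}]\label{cup}
For $a\in C_S^p(A)$ and $b\in C_S^q(A)$, we have $a\bullet b=ab$ unless $p$ and $q$ are both odd. In
that case
\[
a\bullet b=\sum_{\ell=1}^{n-1}f_\ell\,a\,D_b(x^\ell)
=\sum_{i=2}^n\ \sum_{\substack{j_1,j_2,j_3\ge0\\ j_1+j_2+j_3=i-2}}
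\lambda_{n-i}x^{j_1}ax^{j_2}bx^{j_3}.
\]
\end{teo}

\begin{proof}
The map $\phi$ evaluates $\psi(a)\smile\psi(b)$ on the words $(x,x^{\ell_1},x,x^{\ell_2},\dots)$.
Each factor $c$ in $\psi(a)$ or $\psi(b)$ receives two adjacent letters, namely $x$ and some
$x^{\ell_j}$. By \eqref{carry} the term vanishes unless $\ell_j=n-1$, and then both this factor and
$f_{\ell_j}$ equal $1$.

There remain only the last letter given to $\psi(a)$, if $p$ is odd, and the last letter given to
$\psi(b)$, if $q$ is odd. A letter in an odd position is $x$, and $D_a(x)=a$, $D_b(x)=b$. So the
result is $ab$, except when $p$ and $q$ are both odd. Then the last letter of the word is
$x^{\ell_m}$, where $2m=p+q$, and the sum over $\ell_m$ survives.
\end{proof}

\subsection{The resolution}
Let $A_{\alpha^r}$ be $A$ with its right $K$-action twisted by $\alpha^r$. We recover the resolution
of \cite[Theorem~2.1]{F-G-G}.

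\begin{coro}\label{res}
The bimodules $P_{2m}=A_{\alpha^{mn}}\ot A$ and $P_{2m+1}=A_{\alpha^{mn+1}}\ot A$, with
differentials sending $1\ot1$ to $x\ot1-1\ot x$ in odd degrees and to $\sum_\ell f_\ell\ot x^\ell$
in positive even degrees, form a projective resolution of $A$ relative to $K$.
\end{coro}

\begin{proof}
The functors $C_S(A,-)$ and $C^*(-)$ are represented by $P_*$ and by the normalized relative bar
resolution $A\ot\ov{A}^{\ot*}\ot A$. By Theorem~\ref{main} and the Yoneda lemma, $P_*$ is a
deformation retract of the latter, through bimodule maps that are the identity in degree $0$.
\end{proof}

\subsection{Explicit computations}
Let $\Z(K)$ denote the center of $K$, and put
\[
L_m=\{\mu\in K:\mu\,\alpha(\lambda)=\alpha^{mn+1}(\lambda)\mu\text{ for all }\lambda\in K\}.
\]
When $\alpha$ is surjective, $L_m=K^{\alpha^{mn}}$.

\begin{teo}\label{explicit}
Suppose that some $z\in\Z(K)$ is fixed by $\alpha^n$ and that $z-\alpha^i(z)$ is not a zero divisor
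for $0<i<n$. Then $f=x^n+\lambda_n$, $C_S^{2m}(A)=K^{\alpha^{mn}}$, $C_S^{2m+1}(A)=L_mx$, and
\begin{align*}
&d^{2m+1}(\lambda)=(\alpha(\lambda)-\lambda)x,\qquad
d^{2m+2}(\mu x)=-\sum_{\ell=0}^{n-1}\alpha^\ell(\mu)\lambda_n,\\
&\mu x\bullet\nu x=-\sum_{0\le i<j<n}\alpha^i(\mu)\alpha^j(\nu)\lambda_n.
\end{align*}
\end{teo}

\begin{proof}
An element $\sum_{i<n}\mu_ix^i$ of $A$ has weight $r$ if and only if
$\mu_i\alpha^i(\lambda)=\alpha^r(\lambda)\mu_i$ for all $i$ and $\lambda$. Take
$\lambda=\alpha^s(z)$, where $s\ge0$ and $n$ divides $r+s$. This gives $\mu_i(\alpha^{i+s}(z)-z)=0$,
so $\mu_i=0$ unless $i\equiv r\pmod n$. The description of $C_S^r(A)$ follows. Since $\lambda_j$ has
weight $j$, it also follows that $\lambda_j=0$ for $0<j<n$. Now substitute $f_\ell=x^{n-\ell-1}$ and
$x^n=-\lambda_n$ in Theorems~\ref{main} and~\ref{cup}.
\end{proof}

\begin{rem}
In \cite[Theorem~3.3]{F-G-G}, $K^{\alpha^{mn}}$ stands in place of $L_m$. The two can differ if
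$\alpha$ is not surjective. Let $T$ be the algebra of upper triangular $2\times2$ rational matrices,
and take $K=T\times T$, $\alpha(s,t)=(t_{11}I,s_{11}I)$, $f=x^2$ and $z=(I,-I)$. Then $L_0=K$, while
$K^{\alpha^0}=\Z(K)$. This does not affect the applications, in which $\alpha$ is bijective.
\end{rem}

\section{Extensions of a group algebra}
In this section $k$ is a field, $G$ is a finite group, $K=k[G]$ and $\alpha(g)=\chi(g)g$ for a
character $\chi\colon G\to k^\times$. We suppose that $\chi(g_1)$ has order $n$ for some central
$g_1\in G$; in particular $n\ne0$ in $k$. Put
\[
N=\ker\chi\qquad\text{and}\qquad Z_m=k[N]\cap K^{\alpha^{mn}}.
\]
Thus $Z_0$ is the algebra $k[N]^G$ of invariants under conjugation.

\begin{teo}\label{group}
For all $m\ge0$,
\begin{align*}
&\HH_K^0(A)=Z_0,\\
&\HH_K^{2m+1}(A)=\{\mu\in Z_m:\mu\lambda_n=0\}\,x,\\
&\HH_K^{2m+2}(A)=Z_{m+1}/Z_m\lambda_n.
\end{align*}
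Two classes of odd degree have product zero. All other products of homogeneous classes are induced
by the multiplication of $A$.
\end{teo}

\begin{proof}
Theorem~\ref{explicit} applies with $z=g_1$, and $L_m=K^{\alpha^{mn}}$. The automorphism $\alpha$ is
diagonalizable, preserves each $K^{\alpha^{mn}}$ and commutes with the differentials. So $C_S(A)$ is
the direct sum of its eigenspaces. For an eigenvalue other than $1$ the maps $d^{2m+1}$ are
bijective, and the summand is acyclic. The summand for the eigenvalue $1$ is
\[
Z_0\xrightarrow{\ 0\ }Z_0x\longrightarrow Z_1\xrightarrow{\ 0\ }Z_1x\longrightarrow Z_2
\longrightarrow\cdots,
\]
where $d^{2m+2}(\mu x)=-n\mu\lambda_n$. This gives the groups. For cocycles $\mu x$ and $\nu x$ in
this summand, $\mu x\bullet\nu x=-\binom n2\mu\nu\lambda_n=0$, since $\nu\lambda_n=0$. The other
products are given by Theorem~\ref{cup}.
\end{proof}

\section{An application}
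We keep the notation of Section~4 and suppose that $|G|$ is invertible in $k$, so that $k[G]$ is
separable. We use the following result \cite[Theorem~1.2]{G-S}: if $K$ is a separable subalgebra of
a $k$-algebra $A$, then the inclusion of $C^*(A)$ into the ordinary Hochschild complex of $A$ over
$k$ is a quasi-isomorphism. This inclusion preserves cup products, so $\HH^*(A)=\HH_K^*(A)$ as rings.

\begin{teo}[{\cite[Section~5]{F-G-G}}]
Let $\xi\in k$ and
\[
H=k[G][x,\alpha]/\cl{x^n-\xi(g_1^n-1)}.
\]
\begin{enumerate}
\item If $\xi\ne0$ and $\chi^n=1$, then
\begin{align*}
&\HH^0(H)=k[N]^G,\\
&\HH^{2m+1}(H)=\bigl(k[N]^G\cap\Ann(g_1^n-1)\bigr)x,\\
&\HH^{2m+2}(H)=k[N]^G/(g_1^n-1)k[N]^G.
\end{align*}

\item Otherwise $\HH^{2m}(H)=Z_m$ and $\HH^{2m+1}(H)=Z_mx$, where $Z_m$ is formed with the group $G$
if $\xi=0$, and with the group $G/\cl{g_1^n}$ if $\xi\ne0$.
\end{enumerate}
In both cases the products are as in Theorem~\ref{group}.
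\end{teo}

\begin{proof}
In case (1) we have $\alpha^n=\id$, and $\lambda_n=-\xi(g_1^n-1)$ is central and fixed by $\alpha$.
So $H$ is a monogenic extension of $k[G]$, and Theorem~\ref{group} applies with $Z_m=k[N]^G$ for all
$m$. If $\xi=0$, that theorem applies with $\lambda_n=0$.

Finally, let $\xi\ne0$ and $\chi(g)^n\ne1$ for some $g\in G$. Conjugating $x^n-\xi(g_1^n-1)$ by $g$
gives $\chi(g)^nx^n-\xi(g_1^n-1)$. Hence the defining ideal is $\cl{x^n,\,g_1^n-1}$. As $\chi$ factors
through $G/\cl{g_1^n}$, this is the case $\xi=0$ for that group.
\end{proof}

\begin{thebibliography}{F-G-G}

\bibitem[B]{B} Buenos Aires Cyclic Homology Group, \emph{Cyclic homology of algebras with one
generator}, K-Theory \textbf{5} (1991), 51--69.

\bibitem[B-W]{B-W} S. M. Burciu and S. J. Witherspoon, \emph{Hochschild cohomology of smash products
and rank one Hopf algebras}, arXiv:math/0608762.

\bibitem[F-G-G]{F-G-G} M. Farinati, J. A. Guccione and J. J. Guccione, \emph{The cohomology of
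monogenic extensions in the noncommutative setting}, arXiv:math/0702390. References are to the arXiv
text.

\bibitem[F]{F} C. Fr{\o}nsdal, \emph{Quantization on curves}, with an appendix by M. Kontsevich,
arXiv:math-ph/0507021.

\bibitem[G-S]{G-S} M. Gerstenhaber and S. D. Schack, \emph{Relative Hochschild cohomology, rigid
algebras, and the Bockstein}, J. Pure Appl. Algebra \textbf{43} (1986), 53--74.

\bibitem[H]{H} T. Holm, \emph{Hochschild cohomology rings of algebras $k[X]/(f)$}, Beitr\"age Algebra
Geom. \textbf{41} (2000), 291--301.

\bibitem[J-W]{J-W} M. J\"ollenbeck and V. Welker, \emph{Resolution of the residue class field via
algebraic discrete Morse theory}, arXiv:math/0501179.

\bibitem[K-R]{K-R} L. Krop and D. E. Radford, \emph{Finite-dimensional Hopf algebras of rank one in
characteristic zero}, J. Algebra \textbf{302} (2006), 214--230.

\bibitem[Sk]{Sk} E. Sk\"oldberg, \emph{Morse theory from an algebraic viewpoint}, Trans. Amer. Math.
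Soc. \textbf{358} (2006), 115--129.

\bibitem[S]{S} M. Su\'arez-\'Alvarez, \emph{Applications of the change-of-rings spectral sequence to
the computation of Hochschild cohomology}, arXiv:0707.3210.

\end{thebibliography}

\end{document}
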